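\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\wh}{\widehat}
\newcommand{\om}{\omega}
\newcommand{\inc}{\subseteq}
\newcommand{\uy}{\underline y}

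\begin{document}

\title[Quasi-excellence and Frobenius]{Quasi-excellence and the Mittag-Leffler\\ property of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kunz proved that a Noetherian ring of prime characteristic is excellent if its Frobenius map is finite. We identify the weaker finiteness property of Frobenius that characterizes quasi-excellence. If $R$ is quasi-excellent, with arbitrary singularities and of arbitrary dimension, then $F^e_*M$ is a Mittag-Leffler module for every finitely generated module $M$. Conversely, a Noetherian local ring is quasi-excellent if $F_*S$ is Mittag-Leffler over $S$ for every domain $S$ that is module-finite over it. In the nonlocal case one adds generic flatness. The proof rests on a structure theorem: over a complete local ring, $F_*M$ is a directed union of finitely generated direct summands. It follows that each iterate of Frobenius on a quasi-excellent ring can be replaced by one module-finite algebra that works at all primes at once. We deduce that the F-injective and F-rational loci of every excellent ring of prime characteristic are open. We also show that a Frobenius intersection flat regular local ring need not be excellent.
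\end{abstract}

\maketitle

\section{Introduction}

All rings are commutative with identity. They are Noetherian and of prime characteristic $p$ unless we say otherwise. For an $R$-module $M$, we write $F^e_*M$ for $M$ with $R$ acting through the $e\,$th iterate of Frobenius, and $F^*M$ for the base change of $M$ along Frobenius. A ring is \emph{quasi-excellent} if it is a G-ring (the formal fibers of its local rings are geometrically regular) and is J-2 (every finitely generated algebra over it has open regular locus).

Kunz proved that $R$ is regular if and only if $F_*R$ is flat \cite{Ku69}, and that $R$ is excellent if $F_*R$ is finitely generated \cite{Ku76}. The second statement has no converse, and this is a constant obstacle in the theory of F-singularities. Results that are immediate when $F_*R$ is finitely generated become difficult for excellent rings. For example, Hochster and Yao \cite{HY} developed generic local duality in order to prove that purity of the map $R\to F^e_*R$ with $1\mapsto F^e_*c$ is an open condition, for $\operatorname{S}_2$ images of excellent Cohen-Macaulay rings. Their hypotheses were weakened in \cite[Appendix~A]{LM}. Lyu and Meng \cite[\S1.4]{LM} propose the more ambitious goal of finding a fixed finite map that can stand in for Frobenius.

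We show that such maps exist, and that their existence is essentially what quasi-excellence means. The relevant notion is due to Raynaud and Gruson \cite{RG71}. A module $H$ is \emph{Mittag-Leffler} if each finite subset lies in a finitely generated submodule $N$ that already accounts for all the relations which that subset satisfies in all tensor products $H\otimes X$. See Definition~\ref{def:stab}. Our main results, Theorems~\ref{main} and~\ref{char}, are as follows.
\begin{enumerate}[label=(\Alph*)]
\item \emph{If $R$ is quasi-excellent, then $F^e_*M$ is Mittag-Leffler for every $e$ and every finitely generated $R$-module $M$.}
\item \emph{A ring $R$ is quasi-excellent if and only if, for every module-finite $R$-algebra $S$ that is a domain, the $S$-module $F_*S$ is Mittag-Leffler and generically flat. If $R$ is local, generic flatness may be omitted.}
\end{enumerate}

Earlier work on this property of Frobenius concerns regular rings, where $F_*R$ is flat and the condition is called Frobenius intersection flatness \cite{Sh12,DET,DEST}. We compare it with ours in \S\ref{compare}. For singular rings $F_*R$ is not flat, and (A) needs a new argument even when $R$ is complete. That argument is in \S\ref{complete}. We correct the derivations of a coefficient field so that they act on $M$, and multiply infinitely many operators built from them. This splits off finitely generated direct summands of $F_*M$. The same summands give the converse in (B).

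To pass from local rings to all rings we follow the method of \cite{HY}, spreading a statement from a prime $P$ to an open subset of $V(P)$ by generic local duality. A technical problem is that the Mittag-Leffler condition involves all modules $X$. In \S\ref{stab} we reduce it, along $V(P)$, to a condition on one finitely generated module.

Applications are given in \S\ref{loci}. Theorem~\ref{model} provides the finite substitute for Frobenius, and Theorem~\ref{open} shows that the F-injective and F-rational loci of every excellent ring are open. The substitute depends on $e$, and we claim no uniformity in $e$.

The characteristic plays no role in \S\ref{stab} or \S\ref{generic}. For background see \cite{Mat80,Mat87}, and for dualizing complexes see \cite[Ch.~V]{Ha66}.

\section{Stabilizers}\label{stab}

\begin{definition}\label{def:stab}
Let $H$ be an $R$-module and fix $u=(u_1,\dots,u_n)\in H^n$. For an $R$-module $X$, put
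\[
Z_H(X):=\Big\{(x_1,\dots,x_n)\in X^n:\ \sum_i u_i\otimes x_i=0\text{ in }H\otimes_RX\Big\}.
\]
If $N\inc H$ is a submodule containing the $u_i$, then $Z_N(X)\inc Z_H(X)$. We say that $N$ \emph{stabilizes} $u$ if $N$ is finitely generated and equality holds for all $X$. The module $H$ is \emph{Mittag-Leffler} if every finite tuple in $H$ is stabilized by some submodule.
\end{definition}

\begin{discussion}\label{facts}
This is one of the standard equivalent forms of the definition; see \cite[Part~II, \S2.1]{RG71} or \cite[\S\S10.88--10.89]{St}. We use the following facts. The first two are immediate, and the third is in these references.
\begin{enumerate}[label=(\arabic*)]
\item If $N$ stabilizes $u$, so does any larger finitely generated submodule. A finitely generated direct summand containing the $u_i$ stabilizes $u$.
\item Let $R\to S$ be flat. If $N$ stabilizes $u$, then $N\otimes S$ stabilizes $u$ in $H\otimes S$, and the converse holds if $S$ is faithfully flat. Also, $N$ stabilizes $u$ if and only if it does so at every prime. Hence the Mittag-Leffler property localizes, and it descends along faithfully flat maps.
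\item A pure submodule of a Mittag-Leffler module is Mittag-Leffler. So is a quotient by a finitely generated submodule.
\end{enumerate}
\end{discussion}

Over a local ring we write $X^\vee$ for the Matlis dual of $X$.

\begin{lemma}\label{crit}
Let $R$ be local, and let $N\inc H$ be a finitely generated submodule containing the $u_i$. The following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item $N$ stabilizes $u$.
\item $Z_H(N^\vee)=Z_N(N^\vee)$.
\item There is an $R$-linear map $\psi:H\to\wh N$ with $\psi(u_i)=u_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (a) implies (b). Assume (b), and let $E$ be the injective hull of the residue field. The map $(N^\vee)^n\to E$ given by $x\mapsto\sum_i x_i(u_i)$ factors through $N\otimes N^\vee$, so it kills $Z_N(N^\vee)=Z_H(N^\vee)$. Since $E$ is injective, it factors through a map $H\otimes N^\vee\to E$. The adjoint map $H\to N^{\vee\vee}=\wh N$ is as in (c). Finally, (c) gives $Z_H(X)\inc Z_{\wh N}(X)$, and $Z_{\wh N}(X)=Z_N(X)$ because $\wh R$ is faithfully flat.
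\end{proof}

The next lemma is what allows us to work with finitely generated modules in \S\ref{mainsec}.

\begin{lemma}\label{trunc}
Let $N\inc H$ be a finitely generated submodule containing the $u_i$, and let $P$ be an ideal of $R$. There is an integer $k$ with the following property. Let $Q\supseteq P$ be prime and let $N^\vee$ be the Matlis dual of $N_Q$ over $R_Q$. If every element of $Z_H(N^\vee)$ killed by $P^k$ lies in $Z_N(N^\vee)$, then $N_Q$ stabilizes $u$ in $H_Q$.
\end{lemma}

\begin{proof}
Let $W\inc N^n$ be the image of the map $\End_R(N)\to N^n$ given by $\phi\mapsto(\phi(u_i))_i$. By the Artin-Rees lemma, choose $k$ with $W\cap P^kN^n\inc PW$. These data commute with localization, so we may assume that $R=R_Q$.

The Matlis dual of $\End_R(N)\to N^n$ is the map $(N^\vee)^n\to N\otimes N^\vee$ whose kernel is $Z_N(N^\vee)$. Hence restriction to $W$ identifies $(N^\vee)^n/Z_N(N^\vee)$ with $W^\vee$.

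Suppose that $N$ does not stabilize $u$. By Lemma~\ref{crit}, the submodule $Z_H(N^\vee)/Z_N(N^\vee)$ of $W^\vee$ is nonzero, so it contains an element $w\ne0$ killed by $P$. The functional $w$ vanishes on $W\cap P^kN^n$. It therefore extends to a functional $z$ on $N^n$ that vanishes on $P^kN^n$. Then $z$ is killed by $P^k$, and it lies in $Z_H(N^\vee)$ but not in $Z_N(N^\vee)$.
\end{proof}

\section{Frobenius over a complete local ring}\label{complete}

\begin{theorem}[Finite summands]\label{summand}
Let $R$ be a complete local ring and let $M$ be a finitely generated $R$-module. Every finite subset of $F_*M$ lies in a finitely generated direct summand of $F_*M$. In particular, $F_*M$ is Mittag-Leffler.
\end{theorem}

The operators $1-\theta^{p-1}$ in the proof are the projectors familiar from Cartier descent. The corrected derivations that we substitute for $\theta$ need not commute with one another.

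\begin{proof}
Write $R$ as a quotient of $T:=K[[x_1,\dots,x_h]]$, where $K$ is a field. Put $k:=K^p$, $S:=k[[x_1,\dots,x_h]]$ and $\fn:=(x_1,\dots,x_h)S$. The ring $S$ is module-finite over $T^p$. So it suffices to find, for given $u_1,\dots,u_n\in M$, an $S$-linear idempotent endomorphism of $M$ that fixes the $u_i$ and has image finitely generated over $S$. Write $M=T^b/L$, and lift $u_i$ to $\tilde u_i\in T^b$.

\smallskip\noindent\emph{Step 1: derivations.}
Let $\{a_\lambda\}_{\lambda\in\Lambda}$ be a $p$-basis of $K$. The monomials in the $a_\lambda$ with exponents less than $p$ form a $k$-basis of $K$. The derivation $\theta_\lambda:=a_\lambda\,\partial/\partial a_\lambda$ multiplies each such monomial by its exponent on $a_\lambda$. Applied to coefficients, $\theta_\lambda$ is an $S$-linear derivation of $T$, and we let it act on $T^b$ coordinatewise. An element of $K$ involves only finitely many $a_\lambda$. Hence, for $v\in T^b$ and $s\ge1$, we have $\theta_\lambda(v)\in\fn^sT^b$ for all but finitely many $\lambda$.

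By the Leibniz rule, the map $L\to M$ induced by $\theta_\lambda$ is $T$-linear. Together with the classes of the $\theta_\lambda(\tilde u_i)$ in $M$, it defines an element
\[
\kappa_\lambda\in\Hom_T(L,M)\oplus M^n .
\]
Let $\Omega$ be the $T$-submodule spanned by all the $\kappa_\lambda$. Evaluation on generators of $L$ embeds $\Omega$ in a finite direct sum of copies of $M$. By the previous paragraph and the Artin-Rees lemma, for each $s$ we have $\kappa_\lambda\in\fn^s\Omega$ for all but finitely many $\lambda$.

In particular, $\Lambda_0:=\{\mu:\kappa_\mu\notin\fn\Omega\}$ is finite, and the $\kappa_\mu$ with $\mu\in\Lambda_0$ generate $\Omega$ by Nakayama's lemma. For $\lambda\in\Lambda':=\Lambda\setminus\Lambda_0$ write
\[
\kappa_\lambda=\sum_{\mu\in\Lambda_0}c_{\lambda\mu}\kappa_\mu ,
\]
choosing the coefficients so that $c_{\lambda\mu}\in\fn^sT$ whenever $\kappa_\lambda\in\fn^s\Omega$. All $c_{\lambda\mu}$ then lie in $\fn T$, and for each $s$ all but finitely many lie in $\fn^sT$. Define $S$-linear operators on $T^b$ by
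\[
D_\lambda:=\theta_\lambda-\sum_{\mu\in\Lambda_0}c_{\lambda\mu}\theta_\mu,
\qquad \pi_\lambda:=1-D_\lambda^{\,p-1}\qquad(\lambda\in\Lambda').
\]
By construction $D_\lambda(L)\inc L$ and $D_\lambda(\tilde u_i)\in L$. So $\pi_\lambda$ preserves $L$ and fixes each $\tilde u_i$ modulo $L$.

\smallskip\noindent\emph{Step 2: an infinite product.}
Order $\Lambda'$ totally. For a finite set $G\inc\Lambda'$, let $\pi_G$ be the composite of the $\pi_\lambda$, $\lambda\in G$, in this order. We claim that for each $v\in T^b$ the elements $\pi_G(v)$ converge $\fn$-adically as $G$ increases.

Fix $s$. Modulo $\fn^s$, the element $v$ and all the $c_{\lambda\mu}$ together have only finitely many nonzero coefficients. We can thus choose a finite set $\Lambda_1\supseteq\Lambda_0$ such that these coefficients lie in $K_1:=k(a_\lambda:\lambda\in\Lambda_1)$, and such that $c_{\lambda\mu}\in\fn^sT$ for $\lambda\notin\Lambda_1$. Consider the elements of $T^b/\fn^sT^b$ whose coefficients lie in $K_1$. They form a subspace that contains the class of $v$, is stable under every $D_\lambda$, and is killed by $D_\lambda$ for $\lambda\notin\Lambda_1$. So $\pi_G(v)$ modulo $\fn^s$ is the same for all $G\supseteq\Lambda_1\cap\Lambda'$. This proves the claim.

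The limit is an $S$-linear operator $\pi$ on $T^b$. Since $L$ is closed, $\pi$ induces an endomorphism $\psi$ of $M$ that fixes the $u_i$. Modulo $\fn$ we have $\pi_\lambda=1-\theta_\lambda^{p-1}$, which kills the basis monomials involving $a_\lambda$ and fixes the others. Hence $\pi$ acts on $T^b/\fn T^b=K^b$ as a projection onto $k(a_\mu:\mu\in\Lambda_0)^b$. It follows that $\psi$ induces an idempotent of finite rank on the $k$-vector space $M/\fn M$.

\smallskip\noindent\emph{Step 3: an idempotent.}
The operators $\psi^2-\psi$ and $\psi^p-\psi$ carry $M$ into $\fn M$. Since
$\psi^{p^{j+1}}-\psi^{p^j}=(\psi^p-\psi)^{p^j}$ and $M$ is complete, the limit $\epsilon:=\lim_j\psi^{p^j}$ exists. Moreover,
\[
\epsilon^2-\epsilon=\lim_j(\psi^2-\psi)^{p^j}=0 .
\]
The idempotent $\epsilon$ fixes the $u_i$ and agrees with $\psi$ modulo $\fn$. Thus $\epsilon M$ is $\fn$-adically separated and $\epsilon M/\fn\epsilon M$ has finite dimension over $k$. As $S$ is complete, $\epsilon M$ is finitely generated over $S$ \cite[Thm.~8.4]{Mat87}.
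\end{proof}

We pass to G-rings with the relative Frobenius, as is done for regular rings in \cite{DEST}.

\begin{corollary}\label{local}
If $R$ is a local G-ring and $M$ is a finitely generated $R$-module, then $F_*M$ is Mittag-Leffler.
\end{corollary}

\begin{proof}
The map $R\to\wh R$ is regular. By the theorem of Radu and Andr\'e \cite{Ra92,An93}, the relative Frobenius $F_*R\otimes_R\wh R\to F_*\wh R$ is flat. It is faithfully flat, being bijective on spectra. The base change of $F_*M\otimes_R\wh R$ along this map is $F_*\wh M$. Hence $F_*M\otimes_R\wh R$ is a pure $\wh R$-submodule of $F_*\wh M$. Apply Theorem~\ref{summand} and Discussion~\ref{facts}(2),(3).
\end{proof}

\section{Generic local duality}\label{generic}

We need the results of \cite[\S\S2,\,6]{HY} with a dualizing complex in place of a canonical module. An extension of this kind is in \cite[Appendix~A]{LM}. We include a short proof of the form that we use.

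\begin{notation}\label{not}
Let $P$ be a prime of $R$, and assume that $A:=R/P$ has a nonempty regular open subset. A statement holds \emph{generically} if it holds after inverting one element of $R\setminus P$. We keep the same names for rings and modules after such a localization.

Let $\om$ be a bounded complex with finitely generated cohomology such that $\om_P$ is a dualizing complex for $R_P$. We normalize it so that $\RHom(\kappa(P),\om_P)\cong\kappa(P)$. Put $E:=H^0_P(\om)$ and $X^*:=\Hom_R(X,E)$.

Call a finitely generated module $X$ \emph{normally free} if every $P^sX/P^{s+1}X$ is $A$-free. Each finitely generated module is generically normally free, by graded generic freeness \cite[\S2]{HY}.

Suppose that $Q\in V(P)$ and $A_Q$ is regular of dimension $d$. Choose $\uy=y_1,\dots,y_d$ in $Q$ mapping to a regular system of parameters of $A_Q$, and set
\[
\Theta(Y):=H^d_{(\uy)}(Y)_Q=Y\otimes_RH^d_{(\uy)}(R)_Q .
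\]
\end{notation}

\begin{discussion}\label{flatfilt}
Call a module $Y$ \emph{flat filtered} if it is the union of an ascending sequence of submodules, starting with $0$, whose factors are flat $A$-modules. Then $H^j_{(\uy)}(Y)_Q=0$ for $j\ne d$. Indeed, this holds for flat $A$-modules and passes to extensions and unions. Consequently, if $Y'\inc Y$ and $Y/Y'$ is flat filtered, then $\Theta(Y')\to\Theta(Y)$ is injective for all $Q$ and $\uy$.
\end{discussion}

\begin{proposition}\label{duality}
With Notation~\ref{not}, the ring $A$ is generically regular and the following statements hold generically.
\begin{enumerate}[label=\rm(\alph*)]
\item $\RG_P(\om)\cong E$ and $\RHom_R(A,\om)\cong A$.
\item For every normally free $X$ we have $\Ext^j_R(X,E)=0$ for $j>0$. Moreover, $X^*$ is the union of the submodules $(X/P^sX)^*$, and the factors of this filtration are $A$-free of finite rank.
\item For every $Q\in V(P)$, the complex $\om_Q$ is dualizing, with local cohomology in degree $d$. For normally free $X$, the module $\Theta(X^*)$ is naturally isomorphic to the Matlis dual of $X_Q$.
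\end{enumerate}
The next two statements hold after a further localization, which depends on $N$ or on $D$.
\begin{enumerate}[label=\rm(\alph*),start=4]
\item If $N$ is a finitely generated module, then $N^*\cong\RG_P(C)$ for a bounded complex $C$ with finitely generated cohomology.
\item If $D$ is a bounded above complex with finitely generated cohomology, then $H^0_P(D)\cong X^*$ for a normally free module $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be generated by $r$ elements. There is a finite set $J$ of integers, which we take to contain $1$, such that $H^j_P(\om)=0$ for $j\notin J$. Localize so that $A$ is regular, $R$ is normally free, $\Ext^0_R(A,\om)\cong A$, and $\Ext^j_R(A,\om)=0$ for all nonzero $j\in J$. The last vanishing passes to every $R/P^s$, and so to $H^j_P(\om)$. Thus $\RG_P(\om)\cong E$, and $\RHom_R(A,\om)\cong\RHom_R(A,E)$. In particular $A^*\cong A$ and $\Ext^1_R(A,E)=0$.

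For finitely generated $X$ we have
\[
\Ext^j_R(X,E)=\varinjlim_s\Ext^j_R(X/P^sX,E),
\]
as one sees from a resolution of $E$ by injective modules supported in $V(P)$. Hence, if $\Ext^j_R(A,E)=0$ for some $j\ge1$, then $\Ext^j_R(X,E)=0$ for all normally free $X$. The ideal $P$ is normally free, so $\Ext^{j+1}_R(A,E)\cong\Ext^j_R(P,E)=0$. Induction on $j$ proves (a) and (b).

(c) By (a),
\[
\RHom_{R_Q}(\kappa(Q),\om_Q)\cong\RHom_{A_Q}(\kappa(Q),A_Q)\cong\kappa(Q)[-d].
\]
So $\om_Q$ is dualizing \cite[V.3.4]{Ha66}. The complex $\RG_{(\uy)}(E)_Q\cong\RG_Q(\om_Q)$ is therefore an injective hull of $\kappa(Q)$ placed in degree $d$. Now use that $X^*=\RHom_R(X,E)$ and that $\RG_{(\uy)}$ commutes with $\RHom_R(X,-)$.

(d) Make $N$ normally free, so that $\RG_P\RHom_R(N,\om)\cong N^*$. The modules $\Ext^j_R(N,\om)$ with $j>0$ vanish at $P$. Localize so that they vanish for $1\le j\le r+1$, and put $C:=\tau_{\le0}\RHom_R(N,\om)$. Then $\RG_P(C)$ has no cohomology above degree $r$, and it agrees with $N^*$ in degrees at most $r$.

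(e) Since $\RG_P$ has finite amplitude, we may truncate and assume that $D$ is bounded. Put $D':=\tau_{\le c}\RHom_R(D,\om)$, with $c$ so large that the truncation changes nothing at $P$. By biduality, the natural map $D\to\RHom_R(D',\om)$ is an isomorphism at $P$. Its cone is bounded below and has finitely generated cohomology. So generically the cone has no cohomology in degrees at most $0$, and then
\[
H^0_P(D)\cong H^0\RHom_R(D',E).
\]
Make all the cohomology modules of $D'$ normally free. By (b), the right side is $H^0(D')^*$.
\end{proof}

\begin{discussion}[\'Etale neighborhoods]\label{etale}
Let $R$ be quasi-excellent and let $P$ be a prime. The Henselization of $R_P$ has the approximation property \cite{Po86}, so it has a dualizing complex by Hinich's theorem \cite{Hin93}. As in \cite[\S7]{HY}, this complex descends. We obtain an \'etale $R$-algebra $R'$, a prime $P'$ over $P$, and a complex $\om$ such that Notation~\ref{not} applies to $(R',P')$. By Chevalley's theorem, the image of a nonempty open subset of $V(P')$ contains a nonempty open subset of $V(P)$.
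\end{discussion}

\section{The main theorems}\label{mainsec}

\subsection{Frobenius is Mittag-Leffler}

\begin{theorem}[Main theorem]\label{main}
Let $R$ be quasi-excellent. If $H$ is a Mittag-Leffler $R$-module, for instance a finitely generated one, then $F^e_*H$ is Mittag-Leffler for every $e\ge0$.
\end{theorem}

We need two lemmas. The first one is where the full strength of J-2 is used.

\begin{lemma}\label{flatquot}
Let $A$ be a J-2 domain and let $W$ be a finitely generated $A$-submodule of $A^{1/p}$. Then $A^{1/p}/W$ becomes flat over $A$ after inverting one nonzero element of $A$.
\end{lemma}

\begin{proof}
The ring $B:=A[W]$ is module-finite over $A$. After inverting one element, $A$ and $B$ are regular and both $B$ and $B/W$ are $A$-free. Now $B\to A^{1/p}$ is a map of regular rings that is a homeomorphism on spectra. It is therefore faithfully flat \cite[Thm.~23.1]{Mat87}. So $A^{1/p}/B$ is flat over $B$, and hence over $A$. The module $A^{1/p}/W$ is an extension of $A^{1/p}/B$ by $B/W$.
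\end{proof}

\begin{lemma}[Key Lemma]\label{key}
Let $R$ be quasi-excellent, let $M$ be a finitely generated $R$-module, and put $H:=F_*M$. Let $u\in H^n$, and let $N\inc H$ be a finitely generated submodule containing the $u_i$. If $N$ stabilizes $u$ at a prime $P$, then it does so at all primes in a nonempty open subset of $V(P)$.
\end{lemma}

\begin{proof}
The functor $F_*$ commutes with \'etale base change. By Discussions~\ref{facts}(2) and~\ref{etale}, we may assume that we are in the situation of Notation~\ref{not}. Localize so that $N$ is normally free and parts (a)--(d) of Proposition~\ref{duality} hold. Let $k$ be as in Lemma~\ref{trunc}.

We have $H\otimes_RN^*=F_*G$, where $G:=M\otimes_RF^*(N^*)$. Write $N^*\cong\RG_P(C)$ as in Proposition~\ref{duality}(d). Frobenius carries the \v Cech complex on generators of $P$ to the \v Cech complex on their $p\,$th powers. Therefore
\[
G=H^0\big(M\otimes^{\mathrm L}\mathrm LF^*(N^*)\big)\cong H^0_P\big(M\otimes^{\mathrm L}\mathrm LF^*C\big).
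\]
By Proposition~\ref{duality}(e) and (b), generically $G$ is the union of a chain $0=G_0\inc G_1\inc\cdots$ in which each factor is $A$ or $0$.

Let $V:=\big((N/P^kN)^*\big)^n$, a finitely generated submodule of $(N^*)^n$. Consider the two maps
\[
\alpha:V\to N\otimes_RN^*,\qquad\beta:V\to H\otimes_RN^*=F_*G,
\]
both given by $v\mapsto\sum_iu_i\otimes v_i$. Their kernels agree at $P$, by hypothesis. Since the kernels are finitely generated, we may localize so that they are equal. Call the common kernel $V_0$.

We claim that generically $F_*G/\beta(V)$ is flat filtered. The images of the $F_*G_j$ filter this module. The nonzero factors have the form $A^{1/p}/W_j$, with $W_j$ finitely generated over $A$. As $\beta(V)$ lies in some $F_*G_m$, we have $W_j=0$ for $j>m$. The module $A^{1/p}$ is $A$-flat because $A$ is regular, and Lemma~\ref{flatquot} handles the finitely many other factors. This proves the claim.

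No further localization is needed. Let $Q\in V(P)$ be arbitrary, and let $N^\vee$ be the Matlis dual of $N_Q$. By Proposition~\ref{duality}(c), $\Theta(N^*)=N^\vee$, and $\Theta(V)$ is the submodule of $(N^\vee)^n$ killed by $P^k$. Since $\Theta$ is a tensor product,
\[
\Ker\Theta(\alpha)=\Theta(V)\cap Z_N(N^\vee),\qquad
\Ker\Theta(\beta)=\Theta(V)\cap Z_H(N^\vee).
\]
By the claim and Discussion~\ref{flatfilt}, $\Theta(V/V_0)\to\Theta(F_*G)$ is injective. So $\Ker\Theta(\beta)$ is the image of $\Theta(V_0)$, which lies in $\Ker\Theta(\alpha)$. Lemma~\ref{trunc} now shows that $N$ stabilizes $u$ at $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to treat $e=1$. First let $M$ be finitely generated, and let $u$ be a tuple in $F_*M$. For a finitely generated submodule $N\inc F_*M$ containing the $u_i$, let $U_N$ be the set of primes at which $N$ stabilizes $u$. Then $U_N\cup U_{N'}\inc U_{N+N'}$. We must find $N$ with $U_N=\Spec(R)$.

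If there is none, choose a closed set that is minimal among those contained in no $U_N$. It is irreducible, say equal to $V(P)$. By Corollary~\ref{local}, $P\in U_N$ for some $N$. By Lemma~\ref{key}, $U_N$ contains a nonempty open subset of $V(P)$. By minimality, the rest of $V(P)$ lies in some $U_{N'}$. Then $V(P)\inc U_{N+N'}$, a contradiction.

Now let $H$ be any Mittag-Leffler module, and let $M\inc H$ stabilize the tuple $u$. An element $x\in X^n$ lies in $Z_{F_*H}(X)$ exactly when $(1\otimes x_i)_i$ lies in $Z_H(F^*X)$, and likewise for $M$. Hence $Z_{F_*H}(X)=Z_{F_*M}(X)$ for all $X$. A submodule that stabilizes $u$ in $F_*M$ therefore stabilizes it in $F_*H$.
\end{proof}

\subsection{The converse}

\begin{proposition}\label{fiber}
Let $(A,\fm)$ be a local domain with fraction field $K$. If $F_*A$ is Mittag-Leffler, then $K\otimes_A\wh A$ is regular.
\end{proposition}

\begin{proof}
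Put $H:=F_*A$ and $\wh H:=F_*\wh A$, so that $H/\fm^sH=\wh H/\fm^s\wh H$ for all $s$. Let $N_0$ be a finitely generated direct summand of $\wh H$ over $\wh A$, with generators $v_1,\dots,v_n$ and retraction $\rho:\wh H\to N_0$. Choose $u_i\in H$ with $u_i\equiv v_i$ modulo $\fm\wh H$, and let $N\inc H$ stabilize $u$.

Lemma~\ref{crit} gives a map $\psi:H\to\wh N$ fixing the $u_i$. It extends by continuity to an $\wh A$-linear map $\wh H\to\wh N$. The composite
\[
N_0\inc\wh H\xrightarrow{\ \psi\ }\wh N\longrightarrow\wh H\xrightarrow{\ \rho\ }N_0
\]
fixes the $v_i$ modulo $\fm N_0$. It is thus surjective, and so bijective. Hence $N_0$ is a direct summand of $N\otimes_A\wh A$, and $K\otimes_AN_0$ is projective over $K\otimes_A\wh A$.

By Theorem~\ref{summand}, $\wh H$ is the directed union of the modules $N_0$. So $F_*(K\otimes_A\wh A)=K\otimes_A\wh H$ is flat over $K\otimes_A\wh A$. This ring is regular by \cite{Ku69}.
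\end{proof}

\begin{theorem}[Characterization of quasi-excellence]\label{char}
For a Noetherian ring $R$ of characteristic $p$, the following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $R$ is quasi-excellent.
\item For every module-finite $R$-algebra $S$ that is a domain, $F_*S$ is a Mittag-Leffler $S$-module, and $(F_*S)_g$ is flat over $S_g$ for some $g\ne0$.
\end{enumerate}
The Mittag-Leffler condition in {\rm(ii)} by itself implies that $R$ is a G-ring. If $R$ is local, it is by itself equivalent to {\rm(i)}.
\end{theorem}

\begin{proof}
By \cite{Ku69}, the flatness condition says that each $S$ has a nonempty regular open subset. This is equivalent to J-2 for $R$ \cite[Tag~07PC]{St}. If (i) holds, each $S$ is quasi-excellent, and (ii) follows from Theorem~\ref{main}.

Assume the Mittag-Leffler condition in (ii). Let $P\inc Q$ be primes of $R$, and let $L$ be a finite extension of $\kappa(P)$. Choose a module-finite extension $S$ of $R/P$ with fraction field $L$. Then $L\otimes_R\wh{R_Q}$ is the product of the rings $L\otimes_S\wh{S_\fn}$, taken over the primes $\fn$ of $S$ above $Q$. These rings are regular by Proposition~\ref{fiber}. So $R$ is a G-ring. Finally, a local G-ring is quasi-excellent \cite[\S\S33--34]{Mat80}.
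\end{proof}

\section{Comparison with the results for regular rings}\label{compare}

Datta, Epstein and Tucker \cite{DET} showed that a flat module is Mittag-Leffler exactly when it is intersection flat. For regular $R$, Theorem~\ref{main} therefore concerns Frobenius intersection flatness, which Sharp \cite{Sh12} asked about for excellent regular rings. That property was established for complete regular local rings in \cite{Kat08}. In \cite{DEST} it was established for Tate algebras and for regular rings essentially of finite type over a local G-ring. A local-to-global criterion for flat modules, in terms of openness of pure loci, is given in \cite{DET}. These results use flatness throughout. Theorem~\ref{summand} and Lemma~\ref{trunc} are what replace it here.

Datta, Epstein, Schwede and Tucker \cite{DEST} prove that a discrete valuation ring is Frobenius intersection flat if and only if it is excellent. They leave open whether the first condition is strictly weaker for regular local rings in general. The next example shows that it is. In particular, the algebras $S$ cannot be dropped from Theorem~\ref{char}.

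\begin{example}\label{ex}
\emph{There is a regular local ring $R$ of dimension three that is not excellent and for which $F_*R$ is Mittag-Leffler.}

The construction is of a type studied by Heinzer, Rotthaus and Wiegand \cite{HRW}. Let $k=\mathbb F_p(a_n,b_n:n\ge1)$, and put $\sigma=\sum_na_nx^n$ and $\tau=\sum_nb_nx^n$. The derivations $d/dx$, $\partial/\partial a_n$ and $\partial/\partial b_n$ show that $x,\sigma,\tau$ and all the $a_n,b_n$ are $p$-independent in $k((x))$. So they are algebraically independent, and $k((x))$ is separable over $k(x,\sigma,\tau)$. Hence $D:=k(x,\sigma,\tau)\cap k[[x]]$ is an excellent discrete valuation ring, and $C:=D[y,z]_{(x,y,z)}$ is an excellent regular local ring.

Put $Y:=y-\sigma$ and $Z:=z-\tau$, and consider the flat inclusion
\[
U:=k[x,y,z,YZ]\inc U_1:=k[x,y,z,Y,Z].
\]
The ring $C[1/x]$ is a localization of $U_1$, so it is flat over $U$. Let $R$ be the intersection of $C$ with the fraction field of $U$. Apply the Noetherian Flatness Theorem \cite[Ch.~6]{HRW} to the element $YZ-yz$ of the $x$-adic completion of $k[x,y,z]_{(x,y,z)}$. It shows that $R$ is a Noetherian local ring, that $R/x^sR=C/x^sC$ for all $s$, and that $R[1/x]$ is a localization of $U$. Thus $\wh R=\wh C$, the ring $R$ is regular, and $R\to C$ is faithfully flat.

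At the prime $(Y,Z)C$, the fiber of $R\to C$ is the singular local ring of $k(x,y,z)[Y,Z]/(YZ)$. So $R\to C$ is not regular. Then neither is $R\to\wh R$ \cite[Thm.~32.1]{Mat87}, and $R$ is not excellent.

We claim that $F_*R\otimes_RC\to F_*C$ is pure over $C$. Both modules are flat, so it suffices to check injectivity after tensoring with each $\kappa(Q)$. If $x\in Q$, the map becomes bijective, since $R/x^pR=C/x^pC$. If $x\notin Q$, it is a base change of $F_*U\otimes_UU_1\to F_*U_1$. The latter splits, because it carries the monomial basis of $F_*U$ to part of the monomial basis of $F_*U_1$. This proves the claim. By Corollary~\ref{local} and Discussion~\ref{facts}, $F_*R$ is Mittag-Leffler.
\end{example}

\section{Purity exponents and open loci}\label{loci}

\subsection{A finite substitute for Frobenius}

For $c\in R$, let $\theta_{e,c}:R\to F^e_*R$ be the linear map with $1\mapsto F^e_*c$, as in \cite[\S8]{HY}.

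\begin{theorem}\label{model}
Let $R$ be quasi-excellent, let $c\in R$, and let $e\ge0$. There is a module-finite $R$-subalgebra $S\inc F^e_*R$ containing $F^e_*c$ such that the induced map $\theta:R\to S$ has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item For every $R$-module $X$, the maps $\theta\otimes X$ and $\theta_{e,c}\otimes X$ have the same kernel.
\item For every prime $Q$ and every $i$, the maps $\theta$ and $\theta_{e,c}$ induce maps with the same kernel on $H^i_Q(R_Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, some finitely generated submodule stabilizes $F^e_*c$. The subalgebra $S$ that it generates is module-finite, because $F^e_*R$ is integral over $R$. So $S$ also stabilizes $F^e_*c$, which is (a).

The map $\theta_{e,c}$ factors through $\theta$. By Lemma~\ref{crit}, the map $R_Q\to S\otimes_R\wh{R_Q}$ induced by $\theta$ factors through $(\theta_{e,c})_Q$. Completion does not change local cohomology at $Q$, so (b) follows.
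\end{proof}

In particular, $\theta_{e,c}$ is pure at $Q$ exactly when $\theta$ splits at $Q$, and this is an open condition. For quasi-excellent rings we thus recover the semicontinuity of purity exponents proved in \cite{HY} and \cite{LM}.

Excellent F-pure rings need not be F-split \cite{DM23}. The next result shows that this failure requires uncountability.

\begin{corollary}
Let $R$ be quasi-excellent and F-pure. If $F_*R$ is countably generated, for instance if $R$ is countable, then $R$ is F-split.
\end{corollary}

\begin{proof}
The module $F_*R/R$ is countably presented and Mittag-Leffler. Every pure exact sequence ending in such a module splits \cite[Part~II, \S2.2]{RG71}.
\end{proof}

\subsection{The F-injective and F-rational loci}

These loci were known to be open for rings of finite type over an excellent local ring; see \cite{DM24} and \cite{Ve95}. Theorem~\ref{model} reduces the general case to a statement about finitely generated modules.

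\begin{lemma}\label{inj}
Let $R$ be quasi-excellent, and let $\phi:L\to N$ be a map of finitely generated modules. The set $U$ of primes $Q$ such that $H^i_Q(L_Q)\to H^i_Q(N_Q)$ is injective for all $i$ is open.
\end{lemma}

\begin{proof}
The condition at $Q$ is unaffected by a flat local extension with zero-dimensional closed fiber. If $R_Q$ has a dualizing complex $\om$, it says that every map $\Ext^j(N,\om)\to\Ext^j(L,\om)$ is surjective, and this localizes. Applying both remarks to $\wh{R_Q}$ shows that $U$ is stable under generalization.

By Nagata's criterion \cite[Thm.~24.2]{Mat87}, it remains to show that for $P\in U$ the set $U$ contains a nonempty open subset of $V(P)$. By Discussion~\ref{etale}, we may assume that Proposition~\ref{duality} applies. Only finitely many of the modules $\Ext^j_R(L,\om)$ with $j\le0$ are nonzero, so the maps for $j\le0$ are generically surjective.

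By Proposition~\ref{duality}(e), generically all the modules $H^i_P(L)$ are flat filtered. For $Q\in V(P)$, Discussion~\ref{flatfilt} then gives $H^i_Q(L_Q)=0$ for $i<d$. By local duality, $\Ext^j_R(L,\om)_Q=0$ for $j>0$. Hence $Q\in U$.
\end{proof}

\begin{theorem}\label{open}
The F-injective locus of a quasi-excellent ring is open. The F-rational locus of an excellent ring is open.
\end{theorem}

\begin{proof}
By Theorem~\ref{model}(b) and Lemma~\ref{inj}, for fixed $c$ and $e$ the set of primes $Q$ such that $cF^e$ is injective on every $H^i_Q(R_Q)$ is open. Taking $c=1$ and $e=1$ proves the first statement.

For the second we use the criterion of V\'elez \cite{Ve95}, and recall the argument. An excellent local ring is F-rational if and only if it is a Cohen-Macaulay domain in whose top local cohomology module $0$ is tightly closed \cite{HH94}. Such a ring is F-injective. Suppose that $R_P$ is F-rational. After inverting an element outside $P$, we may assume that $R$ is an F-injective Cohen-Macaulay domain. Choose $c\ne0$ such that $R_c$ is regular.

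By F-injectivity, the kernels of the maps $cF^e$ on the top local cohomology of $R_P$ decrease with $e$. Their intersection lies in $0^*=0$. The module is Artinian, so $cF^e$ is injective on it for some $e$. By the first paragraph, $cF^e$ is injective at all primes $Q$ in a neighborhood of $P$.

For such a $Q$, some power $c^{p^t}$ is a test element of $R_Q$ \cite[Thm.~6.1]{HH94}. If $\eta\in0^*$ in the top local cohomology of $R_Q$, then
\[
F^t\big(cF^e(\eta)\big)=c^{p^t}F^{e+t}(\eta)=0 .
\]
Hence $cF^e(\eta)=0$, and so $\eta=0$. Thus $R_Q$ is F-rational.
\end{proof}

\begin{thebibliography}{DEST}

\bibitem[An93]{An93} M.~Andr\'e, \emph{Homomorphismes r\'eguliers en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 643--646.

\bibitem[DEST]{DEST} R.~Datta, N.~Epstein, K.~Schwede and K.~Tucker, \emph{Variants on Frobenius intersection flatness and applications to Tate algebras}, arXiv:2504.06444.

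\bibitem[DET]{DET} R.~Datta, N.~Epstein and K.~Tucker, \emph{Mittag-Leffler modules and variants on intersection flatness}, arXiv:2305.11139.

\bibitem[DM23]{DM23} R.~Datta and T.~Murayama, \emph{Tate algebras and Frobenius non-splitting of excellent regular rings}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[DM24]{DM24} R.~Datta and T.~Murayama, \emph{Permanence properties of $F$-injectivity}, Math. Res. Lett. \textbf{31} (2024).

\bibitem[Ha66]{Ha66} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[HRW]{HRW} W.~Heinzer, C.~Rotthaus and S.~Wiegand, \emph{Integral domains inside Noetherian power series rings: constructions and examples}, Math. Surveys Monogr. 259, Amer. Math. Soc., 2021.

\bibitem[Hin93]{Hin93} V.~Hinich, \emph{Rings with approximation property admit a dualizing complex}, Math. Nachr. \textbf{163} (1993), 289--296.

\bibitem[HH94]{HH94} M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

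\bibitem[HY]{HY} M.~Hochster and Y.~Yao, \emph{Generic local duality and purity exponents}, arXiv preprint, 2025.

\bibitem[Kat08]{Kat08} M.~Katzman, \emph{Parameter-test-ideals of Cohen-Macaulay rings}, Compos. Math. \textbf{144} (2008), 933--948.

\bibitem[Ku69]{Ku69} E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Ku76]{Ku76} E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976), 999--1013.

\bibitem[LM]{LM} S.~Lyu and C.~Meng, \emph{Uniform bounds in excellent $\mathbf F_p$-algebras and applications to semi-continuity}, arXiv:2503.13846.

\bibitem[Mat80]{Mat80} H.~Matsumura, \emph{Commutative algebra}, 2nd ed., Benjamin/Cummings, 1980.

\bibitem[Mat87]{Mat87} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1987.

\bibitem[Po86]{Po86} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

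\bibitem[Ra92]{Ra92} N.~Radu, \emph{Une classe d'anneaux noeth\'eriens}, Rev. Roumaine Math. Pures Appl. \textbf{37} (1992), 79--82.

\bibitem[RG71]{RG71} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Sh12]{Sh12} R.~Y.~Sharp, \emph{Big tight closure test elements for some non-reduced excellent rings}, J. Algebra \textbf{349} (2012), 284--316.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Ve95]{Ve95} J.~D.~V\'elez, \emph{Openness of the F-rational locus and smooth base change}, J. Algebra \textbf{172} (1995), 425--453.

\end{thebibliography}

\end{document}
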